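\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title[The invariant measure of the 2D stochastic Oldroyd-B equations]{Existence and Uniqueness of the Invariant Measure for the\\ Two Dimensional Stochastic Oldroyd-B Equations\\ with Stress Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\tilde{\widetilde}
\def\TT{{\mathbb T}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\BB{{\mathbb B}}
\def\Prb{{\mathbb P}}
\def\HH{{\mathcal H}}
\def\XX{{\mathcal X}}
\def\KK{{\mathcal K}}
\def\FF{{\mathcal F}}
\def\LL{{\mathcal L}}
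\def\OO{{\mathcal O}}
\def\VV{{\mathcal V}}
\def\Zs{{\mathcal Z}}
\def\bv{{\mathbf v}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{abstract}
We prove that the 2D Oldroyd-B equations with stress diffusion have exactly one invariant measure when white noise acts on as few as four Fourier modes of the velocity. No noise acts on the stress, and the physical parameters and the steady body force are arbitrary. The law of every solution converges to this measure at the rate $\exp(-ct^{1/3})$, and all finite dimensional projections of the measure have densities. The proof rests on logarithmic moment bounds and on a bracket computation in which the stress diffusion carries the noise to every component of the stress.
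\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The Oldroyd-B equations \cite{Oldroyd} are the basic continuum model of a dilute polymer solution. They couple the Navier-Stokes equations to a conformation tensor, which records how the flow stretches the polymers. When the polymers relax slowly, their stress can destabilize the flow even at small Reynolds number; see \cite{Datta} for a survey of this elastic turbulence. Simulations of forced polymer flows, such as \cite{BCM}, describe the resulting motion through stationary statistics. This presupposes that a statistically stationary state exists, and that it does not depend on the initial velocity or on the initial configuration of the polymers.

Local strong solutions of the deterministic equations were constructed in \cite{GS}, and blow-up criteria were given in \cite{CM}. When the diffusion of the centers of mass of the polymers is retained, the equation for the conformation tensor acquires a Laplacian. For this diffusive model in two dimensions, global weak solutions were obtained in \cite{BB}, and global regularity was proven by Constantin and Kliegl \cite{CK}. Less is known about large solutions at large times. Unforced solutions in the plane decay \cite{La}, and a finite dimensional attractor was recently obtained in \cite{Prazak} for a forced model which combines the Oldroyd-B and Giesekus laws. For stochastic equations of Oldroyd type, local strong solutions were constructed in \cite{MM}. Ergodic theorems are available for non-Newtonian fluids whose stress is given explicitly in terms of the velocity, see e.g.~\cite{WZZ,Bunting}. To our knowledge, neither the existence nor the uniqueness of an invariant measure has been established for the stochastic Oldroyd-B equations at general values of the parameters, even with noise on every mode.

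For Newtonian fluids the theory is well developed \cite{KS}. Hairer and Mattingly \cite{HM06,HM08} proved that noise on four Fourier modes makes the 2D Navier-Stokes equations uniquely ergodic and exponentially mixing at every viscosity. Their method, which builds on the Malliavin calculus of \cite{MP}, was put in a general form in \cite{HM11}. It was extended in \cite{FGRT} to the Boussinesq system with noise in only one of the two equations.

Here we prove unique ergodicity for the diffusive Oldroyd-B equations under the same condition on the forced modes as in \cite{HM06}. Theorem~\ref{thm:existence} gives the existence of an invariant measure. Theorem~\ref{thm:mixing} gives its uniqueness and a stretched exponential rate of mixing, for all Reynolds and Weissenberg numbers and every smooth steady force. Theorem~\ref{thm:density} shows that the noise reaches all degrees of freedom of the stress.

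Two features of the equations have no counterpart in the periodic Navier-Stokes problem. First, the energy controls the conformation tensor only in $L^1$, and the stress diffusion does not contribute to the energy balance. In $L^2$, where the diffusion is effective, the stretching term is cubic and does not cancel. We therefore do not have the moment bounds on the linearized flow which are used in \cite{HM06,HM11}. We work with logarithms instead. The device of applying the It\^o formula to the logarithm of a strong norm, and of paying for the nonlinear term with the energy dissipation, is due to Kukavica and Vicol \cite{KV} and to Glatt-Holtz, Kukavica, Vicol, and Ziane \cite{GKVZ}, who used it to construct invariant measures for the Primitive Equations. Combined with the Nash inequality, it yields here a Lyapunov function with exponential moments, whose cube bounds the logarithm of the Lipschitz constant of the flow.

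Second, the brackets of the noise with the nonlinearity which are used for the Navier-Stokes equations produce only velocity directions. The velocity acts on the conformation tensor by Lie transport, and this action preserves the distribution of the determinant. It thus cannot account for all directions of the stress. We show that the missing directions are supplied by the double commutator of two Lie derivatives with the stress diffusion. For two large and nearly opposite frequencies, the leading part of this commutator is a pointwise multiplication operator.

\subsection{The stochastic Oldroyd-B equations}
On $\TT^2=\RR^2/(2\pi\ZZ)^2$ we study the system
\begin{align}
&du+(u\cdot\nabla u+\nabla p-\nu\Delta u)\,dt=(\beta\dv\sigma+f)\,dt+\sum_{j=1}^d g_j\,dW^j,\qquad \dv u=0,\label{eq:u}\\
&\partial_t\sigma+u\cdot\nabla\sigma-(\nabla u)\sigma-\sigma(\nabla u)^T=\kappa\Delta\sigma-a(\sigma-I).\label{eq:sigma}
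\end{align}
The unknowns are the velocity $u$, the pressure $p$, and the conformation tensor $\sigma$, a symmetric nonnegative $2\times2$ matrix. Our convention is $(\nabla u)_{ij}=\partial_ju_i$. The viscosity $\nu$, the coupling constant $\beta$, the stress diffusivity $\kappa$, and the relaxation rate $a$ are arbitrary positive numbers, and $W=(W^1,\dots,W^d)$ is a standard Brownian motion. By a \emph{velocity field} we always mean a divergence free vector field with zero mean. We assume that $f,g_1,\dots,g_d$ are smooth, time independent velocity fields. The constants $c,C>0$ may depend on these data and may change from line to line.

For $k\in\ZZ^2$ let $k^\perp=(-k_2,k_1)$ and
\[
e_k=k^\perp e^{ik\cdot x},\qquad \mathsf E_k=\spn_{\RR}\{k^\perp\cos(k\cdot x),\,k^\perp\sin(k\cdot x)\}.
\]
Given a finite set $\Zs_0=-\Zs_0\subset\ZZ^2\setminus\{0\}$, define
\[
\Zs_{n+1}=\Zs_n\cup\{k+l\colon k\in\Zs_0,\ l\in\Zs_n,\ k^\perp\cdot l\neq0,\ |k|\neq|l|\}.
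\]
Our hypothesis on the noise is that, for some such set,
\begin{align}
\mathsf E_k\subset\spn\{g_1,\dots,g_d\}\ \text{ for all }k\in\Zs_0,\qquad\text{and}\qquad\bigcup_{n\geq0}\Zs_n=\ZZ^2\setminus\{0\}.\label{eq:H}
\end{align}

\begin{remark}[\bf Four forced modes]
By \cite[Section~4]{HM06}, the second condition in \eqref{eq:H} holds whenever $\Zs_0$ generates the group $\ZZ^2$ and contains two vectors of different lengths. We may thus take $\Zs_0=\{\pm(1,0),\pm(1,1)\}$ and $d=4$. The amplitudes of the four modes may be as small as we like.
\end{remark}

\subsection{Well-posedness of the equations}
Let $\Pi$ be the Leray projection, let $\Lambda=(1-\Delta)^{1/2}$, and let $\la\cdot,\cdot\ra$ be the $L^2$ pairing. For $s\in\RR$, the space $\HH^s$ consists of the pairs $U=(u,\sigma)$ in which $u\in H^{s+1}$ is a velocity field and $\sigma\in H^s$ is a symmetric matrix field. Its norm $\|\cdot\|_s$ comes from the inner product
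\[
(U,U')_s=\la\Lambda^{s+1}u,\Lambda^{s+1}u'\ra+K\la\Lambda^s\sigma,\Lambda^s\sigma'\ra,\qquad K=\frac{2\beta^2}{\nu a_0},\quad a_0=\min\{\kappa,a\}.
\]
The phase space is the closed convex set
\[
\XX=\{(u,\sigma)\in\HH^0\colon\sigma\geq0\text{ a.e.}\}\subset H^1\times L^2 .
\]
We write
\[
B(v,v')=\Pi(v\cdot\nabla v'),\qquad L_v\sigma=-v\cdot\nabla\sigma+(\nabla v)\sigma+\sigma(\nabla v)^T,
\]
so that $-L_v$ is the Lie derivative along $v$ of contravariant two-tensors. Set
\begin{align*}
AU&=(-\nu\Delta u-\beta\Pi\dv\sigma,\ -\kappa\Delta\sigma+a\sigma),& F&=(f,aI),\\
N(U,U')&=(-B(u,u'),\ L_u\sigma'),& Qe&=\Bigl(\sum\nolimits_je^jg_j,\ 0\Bigr),\quad e\in\RR^d.
\end{align*}
Let $\Omega_T$ be the space of continuous paths $w\colon[0,T]\to\RR^d$ with $w(0)=0$, with the supremum norm. For a given path $w$ of the noise and an initial state $y$, the system \eqref{eq:u}--\eqref{eq:sigma} reads
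\begin{align}
U(t)=y+\int_0^t\bigl(-AU+N(U,U)+F\bigr)ds+Qw(t).\label{eq:abstract}
\end{align}
The next statement adapts the global regularity theorem of \cite{CK} to this setting.

\begin{theorem}[\bf Pathwise solutions]\label{thm:wp}
For $T>0$, $y\in\XX$, and $w\in\Omega_T$, equation \eqref{eq:abstract} has a unique solution with $U-Qw\in L^2(0,T;\HH^1)\cap H^1(0,T;\HH^{-1})$. It has the following properties.
\begin{enumerate}
\item[(i)] We have $U\in C([0,T];\XX)$, and $\sup_{[0,T]}\|U\|_0^2+\int_0^T\|U\|_1^2\,dt$ is bounded on bounded subsets of $\XX\times\Omega_T$.
\item[(ii)] We have $U-Qw\in C^1((0,T];\HH^s)$ for all $s$, and $\sigma(t,x)$ is positive definite for all $t>0$ and $x\in\TT^2$.
\item[(iii)] The map $(y,w)\mapsto U\in C([0,T];\HH^0)$ extends to a $C^1$ solution map on an open neighborhood $\OO_T$ of $\XX\times\Omega_T$ in $\HH^0\times\Omega_T$.
\end{enumerate}
\end{theorem}

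We write $U(t)=S_t(y,w)$, and we abbreviate $S=S_1$ and $\Omega=\Omega_1$. The Wiener measure on $\Omega$ is denoted by $\gamma$.

\subsection{The Markov semigroup and invariant measures}
The processes $S_t(y,W)$ form a Markov family on $\XX$, with transition probabilities and semigroup
\[
P_t(y,O)=\Prb(S_t(y,W)\in O),\qquad P_t\phi(y)=\EE\,\phi(S_t(y,W)).
\]
By Theorem~\ref{thm:wp}(iii) and dominated convergence, $P_t$ is Feller. A Borel probability measure $\mu$ on $\XX$ is \emph{invariant} if $\int P_t\phi\,d\mu=\int\phi\,d\mu$ for all bounded Borel $\phi$ and all $t\geq0$. We denote by $\Lip(\phi)$ the Lipschitz constant of $\phi$ with respect to $\|\cdot\|_0$, and by
\[
E(U)=\frac12\|u\|_{L^2}^2+\frac\beta2\int_{\TT^2}\tr\sigma\,dx
\]
the sum of the kinetic and elastic energies.

\subsection{Main results}
The first result does not require \eqref{eq:H}.

\begin{theorem}[\bf Existence and regularity of invariant measures]\label{thm:existence}
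The semigroup $P_t$ has an invariant measure. There exists $\eta>0$ such that every invariant measure $\mu$ satisfies
\[
\int_{\XX}\Bigl(e^{\eta E(y)}+\|y\|_0^2\Bigr)d\mu(y)<\infty .
\]
Moreover, $\mu$-almost every state is smooth and has a positive definite conformation tensor.
\end{theorem}

Our main theorem is the following.

\begin{theorem}[\bf Uniqueness and mixing]\label{thm:mixing}
Let $\nu,\beta,\kappa,a>0$ and the smooth velocity field $f$ be arbitrary, and assume \eqref{eq:H}. Then $P_t$ has exactly one invariant measure $\mu$. There exist $c,C>0$ such that
\begin{align}
\Bigl|P_t\phi(y)-\int_\XX\phi\,d\mu\Bigr|\leq C\bigl(\|\phi\|_\infty+\Lip(\phi)\bigr)\bigl(1+E(y)+\log(1+\|y\|_0)\bigr)\,e^{-ct^{1/3}}\label{eq:mixing}
\end{align}
for all $t\geq0$, all $y\in\XX$, and all bounded Lipschitz functions $\phi$ on $\XX$.
\end{theorem}

The bracket computation behind Theorem~\ref{thm:mixing} also gives the next statement.

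\begin{theorem}[\bf Densities of finite dimensional projections]\label{thm:density}
Assume \eqref{eq:H}, and let $\pi\colon\HH^0\to\RR^n$ be linear, continuous, and onto. For all $t>0$ and $y\in\XX$, the images of $P_t(y,\cdot)$ and of $\mu$ under $\pi$ are absolutely continuous with respect to the Lebesgue measure.
\end{theorem}

To pass from nondegeneracy to mixing, we compensate the compact linearized flow by finitely many shifts of the noise. For bounded noise this approach is due to Kuksin, Nersesyan, and Shirikyan \cite{KNS}. Versions for white noise were recently developed by Liu and Lu \cite{LL}, by Liu, Lu, and Shi \cite{LLS}, and by Zhao \cite{Zhao}. The closest to our setting is the abstract criterion of \cite{LLS}. There a dense Malliavin range and moments of the logarithmic amplification are combined with a renewal coupling to give mixing at every polynomial rate. We follow the same general plan, with a direct construction of the coupling and a large deviation estimate which gives the faster rate in \eqref{eq:mixing}.

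\begin{remark}[\bf The rate and the role of $\kappa$]
The exponent $1/3$ comes from the cube in Lemma~\ref{lem:difference}. We do not know whether the convergence is exponential. The assumption $\kappa>0$ is used both in the moment bounds and in the bracket computation, and our constants are not uniform as $\kappa\to0$.
\end{remark}

{\bf Organization of the paper.} Section~\ref{sec:pathwise} contains the proof of Theorem~\ref{thm:wp}. In Section~\ref{sec:existence} we obtain the moment bounds of Theorem~\ref{thm:moments} and deduce Theorem~\ref{thm:existence}. Section~\ref{sec:difference} bounds the separation of two solutions. The bracket computation, Theorem~\ref{thm:dense}, is carried out in Section~\ref{sec:nondegeneracy}, where we also prove Theorem~\ref{thm:density}. In Section~\ref{sec:irreducibility} we show that every solution comes close to the rest state with positive probability. These results are combined in Section~\ref{sec:mixing} to prove Theorem~\ref{thm:mixing}.

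\section{Pathwise bounds}\label{sec:pathwise}
We first collect the estimates on $A$ and $N$ which are used throughout, and then prove Theorem~\ref{thm:wp}.

\begin{lemma}[\bf Bounds for $A$ and $N$]\label{lem:AN}
With $c_0=\min\{\nu/4,a_0/2\}$ we have
\begin{align}
(AU,U)_s&\geq c_0\|U\|_{s+1}^2, &&s\in\RR,\label{eq:coercive}\\
\|N(U,U')\|_{s-1}&\leq C_s\|U\|_{s+1/2}\|U'\|_s, &&s\geq0,\label{eq:N1}\\
\|N(U,U')\|_{-1}&\leq C\|U\|_0\|U'\|_{1/2},\label{eq:N2}\\
|(N(U,U),U)_0|&\leq C\|\nabla u\|_{L^2}\|U\|_0\|U\|_1.\label{eq:N3}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:AN}]
Since $u$ has zero mean,
\[
(AU,U)_s\geq\frac\nu2\|\Lambda^{s+2}u\|_{L^2}^2-\beta\|\Lambda^{s+2}u\|_{L^2}\|\Lambda^{s+1}\sigma\|_{L^2}+Ka_0\|\Lambda^{s+1}\sigma\|_{L^2}^2,
\]
and \eqref{eq:coercive} follows from the choice of $K$. For \eqref{eq:N1} we write $u\cdot\nabla\sigma'$ in divergence form and use the two dimensional product rules $H^{s+3/2}\cdot H^s\subset H^s$ and $H^{s+1/2}\cdot H^s\subset H^{s-1}$. For \eqref{eq:N2} we use instead the H\"older inequality and the embeddings $H^{1/2}\subset L^4$ and $L^{4/3}\subset H^{-1}$. Finally, on $\TT^2$ we have $\la B(u,u),\Lambda^2u\ra=0$ and $\la u\cdot\nabla\sigma,\sigma\ra=0$. The left side of \eqref{eq:N3} is therefore at most $2K\|\nabla u\|_{L^2}\|\sigma\|_{L^4}^2$, and we conclude by the Ladyzhenskaya inequality.
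\end{proof}

We also need the linear equation
\begin{align}
\partial_tZ+AZ=N(U,Z)+N(Z,U')+\Phi.\label{eq:linear}
\end{align}
By \eqref{eq:coercive}, \eqref{eq:N1}, and interpolation, for $s\geq0$ it obeys
\begin{align}
\frac{d}{dt}\|Z\|_s^2+c_0\|Z\|_{s+1}^2\leq C_s\bigl(\|U\|_{s+1/2}^2+\|U'\|_s^4\bigr)\|Z\|_s^2+C_s\|\Phi\|_{s-1}^2.\label{eq:linear:est}
\end{align}
Suppose that $U\in L^2_t\HH^{s+1/2}$, $U'\in L^\infty_t\HH^s$, and $\Phi\in L^2_t\HH^{s-1}$. The Galerkin method then shows that for data in $\HH^s$ equation \eqref{eq:linear} has a unique solution in $L^2_t\HH^{s+1}\cap H^1_t\HH^{s-1}\subset C_t\HH^s$.

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
The function $\tilde U=U-Qw$ is to solve
\begin{align}
\partial_t\tilde U+A\tilde U=N(\tilde U+Qw,\tilde U+Qw)-AQw+F,\qquad\tilde U(0)=y.\label{eq:shifted}
\end{align}
By \eqref{eq:N1}, the norm of $N(U,U')$ in $L^2(0,t;\HH^{-1})$ is at most $Ct^{1/4}\|U\|_{L^4_t\HH^{1/2}}\|U'\|_{L^\infty_t\HH^0}$. The contraction principle thus gives a solution for each $y\in\HH^0$, on a time interval whose length depends only on $\|y\|_0$ and $\|w\|_\infty$. The difference $Z=U-U'$ of two solutions with the same $w$ solves \eqref{eq:linear} with $\Phi=0$. By \eqref{eq:N1} and \eqref{eq:N2},
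\begin{align}
\frac d{dt}\|Z\|_0^2\leq C\bigl(\|U\|_0+\|U'\|_0\bigr)^4\|Z\|_0^2,\label{eq:diff:0}
\end{align}
which gives uniqueness.

Next, $\tilde U$ solves \eqref{eq:linear} with $U'=0$ and $\Phi=N(U,Qw)-AQw+F$. Suppose that $U\in L^2_{loc}\HH^{s+1/2}$ for positive times. Restarting from times at which $\tilde U\in\HH^s$, we obtain $U\in C_t\HH^s\cap L^2_{loc}\HH^{s+1}$ for positive times. Induction over $s=\frac12,1,\frac32,\dots$ and \eqref{eq:shifted} give the regularity in (ii) on the interval of existence.

We turn to positivity. Let $\sigma$ be a classical solution of \eqref{eq:sigma} which is nonnegative on a time interval $(t_0-\eps,t_0]$. We claim that $\sigma(t_0,\cdot)$ is positive definite. Otherwise $\sigma(t_0,x_0)e=0$ for some $x_0$ and some unit vector $e$. At $(t_0,x_0)$ the function $\phi=e\cdot\sigma e$ then satisfies $\partial_t\phi\leq0$, $\nabla\phi=0$, and $\Delta\phi\geq0$, whereas \eqref{eq:sigma} gives $\partial_t\phi=\kappa\Delta\phi+a>0$. This proves the claim. Hence, for a prescribed smooth $u$, smooth positive definite data remain positive definite. By \eqref{eq:linear:est}, the solution of the linear equation \eqref{eq:sigma} depends continuously in $C_tL^2$ on $u\in L^2_tH^{3/2}$ and on $\sigma(0)\in L^2$. By approximation, $U(t)\in\XX$ whenever $y\in\XX$. The claim now gives the strict positivity in (ii).

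For the global bound, let $z=\sum_jw^jg_j$ and $v=u-z$. We test the equation for $v$ with $v$, and integrate the trace of \eqref{eq:sigma}. The terms $\beta\la\sigma,\nabla v\ra$ cancel, and we obtain
\[
\frac d{dt}E(\tilde U)+\nu\|\nabla v\|_{L^2}^2\leq\beta\la\sigma,\nabla z\ra+\la f+\nu\Delta z-(v+z)\cdot\nabla z,v\ra+a\beta|\TT^2|\leq C_w\bigl(1+E(\tilde U)\bigr).
\]
Here we used $|\sigma|\leq\tr\sigma$, and $C_w$ depends on $w$ only through $\|w\|_\infty$. This bounds $\int_0^T\|\nabla u\|_{L^2}^2dt$. We then test \eqref{eq:shifted} with $\tilde U$ in $\HH^0$, and use \eqref{eq:N3} together with $|(N(U,U),Qw)_0|\leq C_w\|u\|_{L^2}^2$, to get
\[
\frac d{dt}\|\tilde U\|_0^2+c_0\|\tilde U\|_1^2\leq C_w\bigl(1+\|\nabla u\|_{L^2}^2\bigr)\bigl(1+\|\tilde U\|_0^2\bigr).
\]
Global existence and (i) follow from the Gr\"onwall lemma.

Lastly, \eqref{eq:shifted} states the vanishing of a continuous quadratic map of $(y,w,\tilde U)$ with values in $L^2(0,T;\HH^{-1})\times\HH^0$. Its derivative in $\tilde U$ is an isomorphism, by the solvability of \eqref{eq:linear} with $s=0$ and $U'=U$. The implicit function theorem and uniqueness give (iii).
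\end{proof}

\section{Existence of an invariant measure}\label{sec:existence}
Along with the energy $E$ we use the quantities
\begin{align*}
X&=1+\|U\|_0^2,&\bar X&=1+\|U\|_1^2,\\
V&=1+K_0E+\log X,& D&=V+\|\nabla u\|_{L^2}^2+\frac{\bar X}{X},
\end{align*}
where the constant $K_0\geq1$ is fixed in Subsection~\ref{sec:coupled}. All the moment bounds in this paper come from the following statement.

\begin{theorem}[\bf Logarithmic moments]\label{thm:moments}
There exist $c_1,\eta_0,C>0$ such that for every $y\in\XX$ the solution $U(t)=S_t(y,W)$ obeys
\begin{align}
\EE V(U(T))+c_1\EE\int_0^TD(U(t))\,dt\leq V(y)+CT,\qquad T\geq0.\label{eq:moment:1}
\end{align}
Moreover, the nonnegative Borel function on $\XX\times\Omega$ given by
\begin{align}
\zeta(y,w)=\sup_{t\in[0,1]}\Bigl(e^{c_1t}V(S_t(y,w))+\frac{c_1}2\int_0^tD(S_s(y,w))\,ds\Bigr)-V(y)\label{eq:zeta}
\end{align}
satisfies
\begin{align}
\sup_{y\in\XX}\EE\,e^{\eta_0\zeta(y,W)}\leq C.\label{eq:moment:2}
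\end{align}
With $\theta=e^{-c_1}<1$, for all $(y,w)\in\XX\times\Omega$ we have
\begin{align}
V(S(y,w))\leq\theta\bigl(V(y)+\zeta(y,w)\bigr),\qquad\int_0^1\bigl(X+\|u\|_{L^4}^4\bigr)dt\leq C\bigl(V(y)+\zeta(y,w)\bigr)^3.\label{eq:moment:3}
\end{align}
\end{theorem}

We first show how these bounds yield invariant measures.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Since $\bar X\leq DX\leq De^D$, the sets $\{D\leq R\}$ are bounded in $\HH^1$, and thus relatively compact in $\XX$. By \eqref{eq:moment:1}, for fixed $y$ the measures $T^{-1}\int_0^TP_t(y,\cdot)\,dt$, $T\geq1$, are tight. As $P_t$ is Feller, the Krylov-Bogoliubov theorem provides an invariant measure.

Let $\mu$ be any invariant measure, and let $\Psi=e^{\eta_0V}$. From \eqref{eq:moment:2} and \eqref{eq:moment:3} we get $P_1\Psi\leq C\Psi^\theta\leq\Psi/2+C$, and hence $P_n\Psi\leq2^{-n}\Psi+C$. Therefore
\[
\int(\Psi\wedge R)\,d\mu=\int P_n(\Psi\wedge R)\,d\mu\leq\int(2^{-n}\Psi+C)\wedge R\,d\mu .
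\]
Letting $n\to\infty$ and then $R\to\infty$ gives $\int\Psi\,d\mu\leq C$, which bounds the exponential moment of $E$. By invariance and \eqref{eq:moment:3}, we also have $\int X\,d\mu\leq C\int\EE(V(y)+\zeta(y,W))^3d\mu(y)<\infty$. The last assertion follows from Theorem~\ref{thm:wp}(ii) and invariance.
\end{proof}

It remains to prove Theorem~\ref{thm:moments}.

\subsection{Bounds for \texorpdfstring{$E$ and $X$}{E and X}}
In the It\^o formula for $E$, the work of the elastic force cancels with the stretching term, and we find
\[
dE+\Bigl(\nu\|\nabla u\|_{L^2}^2+\frac{a\beta}2\int\tr\sigma\,dx\Bigr)dt=\Bigl(\la f,u\ra+a\beta|\TT^2|+\frac12\sum_j\|g_j\|_{L^2}^2\Bigr)dt+\sum_j\la u,g_j\ra dW^j.
\]
By the Poincar\'e inequality,
\begin{align}
dE+c\bigl(E+\|\nabla u\|_{L^2}^2\bigr)dt\leq C\,dt+\sum_j\la u,g_j\ra\,dW^j.\label{eq:E}
\end{align}
The It\^o formula in $\HH^0$, together with \eqref{eq:coercive} and \eqref{eq:N3}, gives
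\[
dX+c_0\bar X\,dt\leq C\bigl(1+\|\nabla u\|_{L^2}^2\bigr)X\,dt+2(U,Q\,dW)_0 .
\]
As in \cite{KV,GKVZ}, we pass to the logarithm. The It\^o correction is nonpositive, and so
\begin{align}
d\log X+c_0\frac{\bar X}X\,dt\leq C\bigl(1+\|\nabla u\|_{L^2}^2\bigr)dt+\frac2X(U,Q\,dW)_0.\label{eq:logX}
\end{align}
The quotient $\bar X/X$ controls $X$ up to a power of the energy. Indeed, we have $\|\Lambda u\|_{L^2}^2\leq\|u\|_{L^2}\|\Lambda^2u\|_{L^2}$, and the Nash inequality gives $\|\sigma\|_{L^2}^2\leq C\|\sigma\|_{L^1}\|\sigma\|_{H^1}$. Since $|\sigma|\leq\tr\sigma$, it follows that $X\leq C(1+E)\bar X^{1/2}$. Squaring and dividing by $X$, we obtain
\begin{align}
X\leq C(1+E)^2\,\frac{\bar X}X,\qquad\text{and hence}\qquad\log X\leq C+2E+\frac{\bar X}X.\label{eq:nash}
\end{align}

\subsection{Coupled moment bounds}\label{sec:coupled}
\begin{proof}[Proof of Theorem~\ref{thm:moments}]
We add $K_0$ times \eqref{eq:E} to \eqref{eq:logX}, with $K_0$ so large that half of the energy dissipation absorbs the term $C\|\nabla u\|_{L^2}^2$. By the second inequality in \eqref{eq:nash}, there is $c_1>0$ such that
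\begin{align}
dV+2c_1D\,dt\leq C\,dt+dM.\label{eq:V}
\end{align}
Here $M$ is a continuous local martingale with $M_0=0$ and $d\la M\ra\leq C(1+E)\,dt\leq CD\,dt$. Localization and the Fatou lemma give \eqref{eq:moment:1}.

Let $\tilde M_t=\int_0^te^{c_1s}dM_s$, and fix $\eta_0>0$ so small that $\eta_0\la\tilde M\ra_t\leq\frac{c_1}2\int_0^tD\,ds$ for $t\leq1$. Since $V\leq D$, inequality \eqref{eq:V} implies
\[
e^{c_1t}V(U(t))+c_1\int_0^tD\,ds\leq V(y)+C+\tilde M_t,\qquad t\leq1.
\]
Thus $\zeta(y,W)\leq C+\sup_{t\leq1}(\tilde M_t-\eta_0\la\tilde M\ra_t)$. By the exponential martingale inequality, this supremum exceeds $r$ with probability at most $e^{-2\eta_0r}$, and \eqref{eq:moment:2} follows.

The first bound in \eqref{eq:moment:3} is contained in the definition \eqref{eq:zeta}. The same definition gives $\sup_{[0,1]}V+\int_0^1D\,dt\leq C(V(y)+\zeta)$. By \eqref{eq:nash} and the bound $\|u\|_{L^4}^4\leq C\|u\|_{L^2}^2\|\nabla u\|_{L^2}^2$, we have $X+\|u\|_{L^4}^4\leq CV^2D$. This proves the second bound.
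\end{proof}

\section{Continuous dependence on the data}\label{sec:difference}
The growth rate in \eqref{eq:diff:0} is of size $X^2$, which Theorem~\ref{thm:moments} bounds only by an exponential of $V$. We therefore estimate differences in $\HH^{-1/2}$, where the growth rate is the integrand in \eqref{eq:moment:3}, and recover the missing half derivative by parabolic smoothing.

\begin{lemma}[\bf The difference of two solutions]\label{lem:difference}
There exists $C_1>0$ such that for all $y,y'\in\XX$ and $w\in\Omega$,
\begin{align}
\|S(y,w)-S(y',w)\|_0\leq\exp\Bigl(C_1\bigl(V(y)+V(y')+\zeta(y,w)+\zeta(y',w)\bigr)^3\Bigr)\|y-y'\|_{-1/2}.\label{eq:difference}
\end{align}
\end{lemma}

Before proving the lemma we record a consequence for the sets $\XX_R=\{y\in\XX\colon V(y)\leq R\}$.

\begin{lemma}[\bf Compactness]\label{lem:compact}
Equip $\XX_R$ with the topology of $\HH^{-1/2}$. Then $\XX_R$ is compact, and $S\colon\XX_R\times\Omega\to\HH^0$ is continuous. In particular, there is a compact set $\KK\subset\XX$ such that $P_1(y,\KK)\geq1/2$ for all $y\in\XX_R$.
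\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
The set $\XX_R$ is bounded and weakly closed in $\HH^0$, which embeds compactly in $\HH^{-1/2}$. By Theorem~\ref{thm:wp}(i), the function $\zeta$ is bounded on bounded sets. Hence \eqref{eq:difference} shows that $S$ is Lipschitz in $y\in\XX_R$, locally uniformly in $w$. Since $S$ is continuous in $w$, it is jointly continuous. We take $\KK=S(\XX_R\times\Omega')$, where $\Omega'\subset\Omega$ is compact and $\gamma(\Omega')\geq1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:difference}]
Let $U,U'$ be the two solutions, let $X'=1+\|U'\|_0^2$, and let $G$ be the sum which is cubed in \eqref{eq:difference}. For $Z=(z,\psi)=U-U'$ we set
\[
Y=\|Z\|_{-1/2},\qquad\bar Y=\|Z\|_{1/2}.
\]
The embedding $H^{1/2}\subset L^4$ and interpolation give
\begin{align*}
\|z\|_{L^4}+\|\Lambda^{-1}\psi\|_{L^4}&\leq CY,\\
\|\Lambda z\|_{L^2}+\|\nabla\Lambda^{-1}\psi\|_{L^2}&\leq C(Y\bar Y)^{1/2},\\
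\|\nabla z\|_{L^4}+\|\Lambda z\|_{L^4}+\|\psi\|_{L^4}+\|\nabla\Lambda^{-1}\psi\|_{L^4}&\leq C\bar Y.
\end{align*}
We take the $\HH^{-1/2}$ inner product of $\partial_tZ+AZ=N(U,Z)+N(Z,U')$ with $Z$. This tests the first component with $\Lambda z$ and the second with $K\Lambda^{-1}\psi$. In the transport terms of the second component we integrate by parts. The two terms which describe transport by $u$ obey
\begin{align*}
|\la u\cdot\nabla z,\Lambda z\ra|+|\la\psi,u\cdot\nabla\Lambda^{-1}\psi\ra|
&\leq\|u\|_{L^4}\bigl(\|\nabla z\|_{L^4}\|\Lambda z\|_{L^2}+\|\psi\|_{L^4}\|\nabla\Lambda^{-1}\psi\|_{L^2}\bigr)\\
&\leq C\|u\|_{L^4}Y^{1/2}\bar Y^{3/2}.
\end{align*}
For the other four we have
\begin{align*}
|\la z\cdot\nabla u',\Lambda z\ra|&\leq\|\nabla u'\|_{L^2}\|z\|_{L^4}\|\Lambda z\|_{L^4},\\
|\la\sigma',z\cdot\nabla\Lambda^{-1}\psi\ra|&\leq\|\sigma'\|_{L^2}\|z\|_{L^4}\|\nabla\Lambda^{-1}\psi\|_{L^4},\\
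|\la(\nabla u)\psi+\psi(\nabla u)^T,\Lambda^{-1}\psi\ra|&\leq2\|\nabla u\|_{L^2}\|\Lambda^{-1}\psi\|_{L^4}\|\psi\|_{L^4},\\
|\la(\nabla z)\sigma'+\sigma'(\nabla z)^T,\Lambda^{-1}\psi\ra|&\leq2\|\sigma'\|_{L^2}\|\Lambda^{-1}\psi\|_{L^4}\|\nabla z\|_{L^4},
\end{align*}
and each right side is at most $C(X+X')^{1/2}Y\bar Y$. By \eqref{eq:coercive} and the Young inequality,
\[
\frac d{dt}Y^2+c_0\bar Y^2\leq C\bigl(\|u\|_{L^4}^4+X+X'\bigr)Y^2.
\]
The Gr\"onwall lemma and \eqref{eq:moment:3} now give $\int_0^1\bar Y^2dt\leq Ce^{CG^3}Y(0)^2$.

On $[0,1]$ we have $X+X'\leq2e^G$, by \eqref{eq:zeta}. We multiply \eqref{eq:diff:0} by $t$ and integrate, to obtain
\[
\|Z(1)\|_0^2\leq C\int_0^1(X+X')^2\|Z\|_0^2\,dt\leq Ce^{2G}\int_0^1\bar Y^2dt.
\]
Since $G\geq2$, this proves \eqref{eq:difference}.
\end{proof}

\section{Nondegeneracy of the noise}\label{sec:nondegeneracy}
From now on we assume \eqref{eq:H}. Let $\Omega_T^*$ be the set of paths $w\in\Omega_T$ for which the covariation sums of $w^i$ and $w^j$ over the dyadic intervals of length $2^{-n}$ in $[0,t]$ converge to $\delta_{ij}t$, for all $i,j$ and all rational $t\leq T$. By L\'evy's theorem, $\Omega_T^*$ is a Borel set of full Wiener measure. The goal of this section is the following result.

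\begin{theorem}[\bf Dense range]\label{thm:dense}
Let $T>0$, $y\in\XX$, and $w\in\Omega_T^*$. Then the vectors $D_wS_T(y,w)h$, where $h\in\Omega_T$ is smooth, are dense in $\HH^0$.
\end{theorem}

Theorem~\ref{thm:density} follows by a standard conditioning argument.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Fix a countable dense family of smooth paths in $\Omega_t$. For a linearly independent $n$-tuple $\mathbf h=(h_1,\dots,h_n)$ from this family, let $O_{\mathbf h}$ be the open set of $w$ at which the vectors $\pi D_wS_t(y,w)h_i$ form a basis of $\RR^n$. By Theorem~\ref{thm:dense}, these countably many sets cover $\Omega_t^*$. Write $W=\sum_iG_ih_i+W^\perp$, where $(G_i)$ is a nondegenerate Gaussian vector independent of $W^\perp$. For fixed $W^\perp$, the map $(G_i)\mapsto\pi S_t(y,W)$ is a local $C^1$ diffeomorphism on the set where $W\in O_{\mathbf h}$. Hence $\Prb(W\in O_{\mathbf h},\,\pi S_t(y,W)\in\mathcal N)=0$ for every Lebesgue null Borel set $\mathcal N$. Summing over $\mathbf h$ proves the claim for $P_t(y,\cdot)$, and integrating in $y$ proves it for any invariant measure.
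\end{proof}

The rest of the section contains the proof of Theorem~\ref{thm:dense}. We fix $T$, $y$, and $w$ as in its statement.

\subsection{The adjoint equation}
As in \cite{MP}, quadratic variation allows us to separate the coefficients of the noise, even though they depend on the whole path.

\begin{lemma}[\bf Separation of coefficients]\label{lem:qv}
If $\phi_0,\dots,\phi_d\in C^1((0,T);\mathbb C)$ satisfy $\phi_0+\sum_{j\geq1}\phi_jw^j=0$ on $(0,T)$, then all $\phi_j$ vanish.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:qv}]
We may assume that the $\phi_j$ are real. Fix $0<t_1<t_2<T$ rational. For a dyadic interval $[s,s']\subset[t_1,t_2]$ of length $2^{-n}$, the hypothesis gives
\[
\sum_{j\geq1}\phi_j(s)\bigl(w^j(s')-w^j(s)\bigr)=\phi_0(s)-\phi_0(s')+\sum_{j\geq1}w^j(s')\bigl(\phi_j(s)-\phi_j(s')\bigr)=O(2^{-n}).
\]
We square, sum over these intervals, and let $n\to\infty$. The right side tends to zero. Since $w\in\Omega_T^*$, uniform approximation of the $\phi_j$ by step functions shows that the left side tends to $\int_{t_1}^{t_2}\sum_{j\geq1}\phi_j^2\,dt$.
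\end{proof}

Let $U=(u,\sigma)$ be the solution, and write $u=\tilde u+\sum_jw^jg_j$. We call a function of time \emph{regular} if it is $C^1$ on $(0,T]$ with values in every Sobolev space. By Theorem~\ref{thm:wp}(ii), both $\tilde u$ and $\sigma$ are regular. Let $J_{s,t}$ be the propagator on $\HH^0$ of the linearized equation
\[
\partial_tZ=\LL(t)Z:=-AZ+N(U,Z)+N(Z,U).
\]
For smooth $h$ we have $D_wS_T(y,w)h=\int_0^TJ_{t,T}Q\dot h(t)\,dt$.

Suppose that a continuous linear functional $\xi_T$ on $\HH^0$ annihilates all these vectors. We must show that $\xi_T=0$. Set $\xi_t=\xi_T\circ J_{t,T}$, and write
\[
\xi_t[(v,\psi)]=\la\xi^u_t,v\ra+\la\xi^\sigma_t,\psi\ra,
\]
where $\xi^u_t\in H^{-1}$ is a velocity field and $\xi_t^\sigma\in L^2$ is a symmetric matrix field. We extend all pairings and operators by complex linearity. For regular $\Psi$, the Duhamel formula gives $J_{t,T}\Psi(t)=\Psi(T)-\int_t^TJ_{s,T}(\partial_s\Psi-\LL\Psi)\,ds$. It follows that $t\mapsto\xi_t$ is weakly continuous on $(0,T]$, and that $t\mapsto\xi_t[\Psi(t)]$ is $C^1$, with
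\begin{align}
\frac d{dt}\xi_t[\Psi(t)]=\xi_t\bigl[\partial_t\Psi(t)-\LL(t)\Psi(t)\bigr].\label{eq:adjoint}
\end{align}
Our assumption on $\xi_T$ says that $\la\xi_t^u,g_j\ra=0$ for all $j$. This identity and those below are understood to hold for all $t\in(0,T)$.

\subsection{The velocity}
Let $\tilde B(v,v')=B(v,v')+B(v',v)$. For $k+l\neq0$, a direct computation gives
\begin{align}
\tilde B(e_k,e_l)=i(k^\perp\cdot l)\frac{|l|^2-|k|^2}{|k+l|^2}\,e_{k+l}.\label{eq:Bkl}
\end{align}

\begin{lemma}[\bf Velocity directions]\label{lem:velocity}
We have $\xi_t^u=0$, and $\la\xi^\sigma_t,L_v\sigma(t)\ra=0$ for every smooth velocity field $v$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:velocity}]
Let $v$ be a smooth complex velocity field such that $\la\xi^u_t,v\ra$ vanishes identically. Applying \eqref{eq:adjoint} to $\Psi=(v,0)$, we obtain
\begin{align}
\la\xi^u_t,\nu\Delta v-\tilde B(\tilde u,v)\ra+\la\xi_t^\sigma,L_v\sigma\ra-\sum_jw^j(t)\la\xi_t^u,\tilde B(g_j,v)\ra=0.\label{eq:first}
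\end{align}
All the pairings here are $C^1$ in time. By Lemma~\ref{lem:qv}, $\la\xi^u_t,\tilde B(g_j,v)\ra$ vanishes identically for each $j$. In view of \eqref{eq:H} and \eqref{eq:Bkl}, induction on $n$ gives $\la\xi^u_t,e_k\ra=0$ for all $k\in\Zs_n$. Thus $\xi^u_t=0$. Now \eqref{eq:first} holds for every smooth $v$, and it reduces to the second assertion.
\end{proof}

\subsection{The stress}
Since $-L_v$ is a Lie derivative, we have
\begin{align}
[L_v,L_{v'}]=-L_{[v,v']},\qquad[v,v']=v\cdot\nabla v'-v'\cdot\nabla v,\qquad[e_k,e_l]=i(k^\perp\cdot l)\,e_{k+l}.\label{eq:Lie}
\end{align}
The bracket of two velocity fields is again a velocity field. We abbreviate $L_k=L_{e_k}$, so that $L_0=0$.

\begin{lemma}[\bf Double commutators]\label{lem:double}
For all $k,l\in\ZZ^2$ we have
\begin{align}
\bigl\la\xi_t^\sigma,\ \kappa[L_l,[L_k,\Delta]]\sigma(t)+aL_lL_kI\bigr\ra=0.\label{eq:double}
\end{align}
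\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:double}]
Consider pairs $(\mathsf M,b)$, where $\mathsf M$ is a linear differential operator on complex symmetric matrix fields with smooth, time independent coefficients, and $b$ is a smooth, time independent symmetric matrix field. Let $\mathfrak A$ be the vector space of those pairs for which $\la\xi^\sigma_t,\mathsf M\sigma(t)+b\ra$ vanishes identically.

For $(\mathsf M,b)\in\mathfrak A$ we apply \eqref{eq:adjoint} to $\Psi=(0,\mathsf M\sigma+b)$. Since $\xi^u_t=0$, only the second component of $\LL\Psi$ contributes, and this component is $(\kappa\Delta-a+L_u)(\mathsf M\sigma+b)$. Using $\partial_t\sigma=(\kappa\Delta-a+L_u)\sigma+aI$, we find
\begin{align}
\bigl\la\xi^\sigma_t,\ \kappa[\mathsf M,\Delta]\sigma+a\mathsf MI-(\kappa\Delta-a)b\bigr\ra=\bigl\la\xi^\sigma_t,\ [L_u,\mathsf M]\sigma+L_ub\bigr\ra.\label{eq:second}
\end{align}
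We use this identity in two ways.

First, let a velocity field act on pairs by $v\star(\mathsf M,b)=([L_v,\mathsf M],L_vb)$. We insert $u=\tilde u+\sum_jw^jg_j$ in \eqref{eq:second}. Lemma~\ref{lem:qv} then shows that $g_j\star\mathfrak A\subset\mathfrak A$ for every $j$. By the Jacobi identity and \eqref{eq:Lie}, the commutator of the actions of $v$ and $v'$ is the action of $-[v,v']$. The fields $v$ with $v\star\mathfrak A\subset\mathfrak A$ therefore form a complex Lie algebra. By \eqref{eq:H} and the last formula in \eqref{eq:Lie}, it contains every $e_l$:
\begin{align}
e_l\star\mathfrak A\subset\mathfrak A,\qquad l\in\ZZ^2.\label{eq:invariance}
\end{align}

Second, Lemma~\ref{lem:velocity} gives $(L_k,0)\in\mathfrak A$. For this pair the right side of \eqref{eq:second} is $-\la\xi^\sigma_t,L_{[u(t),e_k]}\sigma(t)\ra$, which vanishes at each fixed $t$, again by Lemma~\ref{lem:velocity}. Hence $(\kappa[L_k,\Delta],aL_kI)\in\mathfrak A$. Applying \eqref{eq:invariance} to this element gives \eqref{eq:double}.
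\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $n_k$ be the matrix $k^\perp k^T$, and let $\mathsf R_k\psi=n_k\psi+\psi n_k^T$. Since $\nabla e_k=ie^{ik\cdot x}n_k$, we have
\[
L_k=e^{ik\cdot x}\mathsf P_k,\qquad[L_k,\Delta]=e^{ik\cdot x}(|k|^2-2ik\cdot\nabla)\mathsf P_k,\qquad\text{where}\quad\mathsf P_k=-k^\perp\cdot\nabla+i\mathsf R_k.
\]
Fix $t\in(0,T)$ and $m\in\ZZ^2$, and take $l=m-k$. Moving the exponentials to the left, and using $l^\perp\cdot k=m^\perp\cdot k$ and $k^\perp\cdot l=k^\perp\cdot m$, we obtain
\begin{align}
e^{-im\cdot x}[L_l,[L_k,\Delta]]&=(\mathsf P_{m-k}-im^\perp\cdot k)(|k|^2-2ik\cdot\nabla)\mathsf P_k\notag\\
&\qquad-(2k\cdot m-|k|^2-2ik\cdot\nabla)(\mathsf P_k-ik^\perp\cdot m)\mathsf P_{m-k},\label{eq:poly}\\
e^{-im\cdot x}L_lL_kI&=(\mathsf P_{m-k}-im^\perp\cdot k)\mathsf P_kI.\notag
\end{align}
Both $\mathsf P_k$ and $\mathsf P_{m-k}$ are polynomials of degree two in $k$, with the same leading part $i\mathsf R_k$. Thus the last line has degree at most four. The right side of \eqref{eq:poly} has degree six. Each of its two terms contributes $-|k|^2\mathsf R_k^2$ at this order, so its leading part is $-2|k|^2\mathsf R_k^2$.

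For fixed $t$ and $m$, the left side of \eqref{eq:double} is therefore a polynomial in $k$. It vanishes on $\ZZ^2$, so all its coefficients vanish. Since $n_k^2=0$, we have
\[
\mathsf R_k^2\sigma=2n_k\sigma n_k^T=2(k\cdot\sigma k)\,k^\perp(k^\perp)^T .
\]
As $\kappa>0$, the vanishing of the part of degree six means that
\[
\int_{\TT^2}e^{im\cdot x}\,\bigl(k\cdot\sigma(t,x)k\bigr)\bigl(k^\perp\cdot\xi^\sigma_t(x)k^\perp\bigr)\,dx=0,\qquad k\in\RR^2.
\]
This holds for every $m\in\ZZ^2$, and $\sigma(t,x)$ is positive definite. Hence $k^\perp\cdot\xi_t^\sigma k^\perp=0$ almost everywhere, for each $k$. Since $\xi^\sigma_t$ is symmetric, the choices $k=(1,0),(0,1),(1,1)$ give $\xi^\sigma_t=0$. Together with Lemma~\ref{lem:velocity}, this shows that $\xi_t=0$ for $t\in(0,T)$. By weak continuity $\xi_T=0$.
\end{proof}

\section{Irreducibility}\label{sec:irreducibility}
Let $\BB_\delta=\{y\in\XX\colon\|y-(0,I)\|_0<\delta\}$. When $f\neq0$, the state $(0,I)$ is not an equilibrium, and the noise has to work against the force in order to approach it. We show that it can do so.

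\begin{theorem}[\bf Reaching the rest state]\label{thm:irreducible}
For all $R\geq1$ and $\delta>0$ there exist an integer $m\geq1$ and $p_0>0$ such that $P_m(y,\BB_\delta)\geq p_0$ for all $y\in\XX_R$.
\end{theorem}

For $t\geq0$ we write $y\rightsquigarrow_ty'$ if for every $\eps>0$ there exist $s\in[t,t+\eps)$ and $w\in\Omega_s$ such that $\|S_s(y,w)-y'\|_0<\eps$. By continuous dependence on the data, $y\rightsquigarrow_ty'$ and $y'\rightsquigarrow_{t'}y''$ imply $y\rightsquigarrow_{t+t'}y''$. The proof alternates between the two steps described in the next lemmas.

\begin{lemma}[\bf Stopping the fluid]\label{lem:stop}
If $(u,\sigma)\in\XX$ is smooth, then $(u,\sigma)\rightsquigarrow_0(0,\sigma)$.
\end{lemma}

\begin{lemma}[\bf Relaxation of the stress]\label{lem:relax}
For $r,\eps>0$ there exists $h_0>0$ with the following property. If $y=(0,\sigma_0)\in\XX$, $\|\sigma_0-I\|_{L^2}^2\leq r$, and $h\leq h_0$, then the second component of $S_h(y,0)$ obeys
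\[
\|\sigma(h)-I\|_{L^2}^2\leq e^{-a_0h}\|\sigma_0-I\|_{L^2}^2+(1-e^{-a_0h})\eps.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
By continuity, there exist $\delta_1,t_1\in(0,1)$ such that $S_t(y,0)\in\BB_\delta$ for all $y\in\BB_{\delta_1}$ and $t\leq t_1$. Let $\eps=\delta_1^2/(4K)$. For $y\in\XX_R$ the state $S_1(y,0)$ is smooth, and its second component satisfies $\|\sigma-I\|_{L^2}^2\leq r$, for some $r\geq\eps$ independent of $y$. Choose an integer $m\geq2$ so that $T=m-1-t_1/2$ obeys $e^{-a_0T}r\leq\eps$.

We divide $T$ into equal steps of length $h\leq h_0$. Starting from $S_1(y,0)$, we alternately stop the fluid and let it evolve with $w=0$ for time $h$, and we end by stopping it once more. Since $\eps\leq r$, Lemma~\ref{lem:relax} applies at each step. We conclude that $y\rightsquigarrow_{1+T}(0,\sigma_*)$, where $\|\sigma_*-I\|_{L^2}^2\leq2\eps$, so that $(0,\sigma_*)\in\BB_{\delta_1}$. Hence $S_s(y,w)\in\BB_{\delta_1}$ for some $s\in[m-t_1/2,m)$ and some $w$. Extending $w$ by a constant, we get $S_m(y,w)\in\BB_\delta$.

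The Wiener measure has full support and $S_m$ is continuous in $w$, so $P_m(y,\BB_\delta)>0$. By Lemma~\ref{lem:compact} and the Fatou lemma, $y\mapsto P_m(y,\BB_\delta)$ is lower semicontinuous on $\XX_R$ in a topology for which this set is compact. It therefore has a positive minimum.
\end{proof}

The proof of Lemma~\ref{lem:stop} uses the method of Agrachev and Sarychev \cite{AS}, in the scaling form of \cite{GHM}.

\begin{proof}[Proof of Lemma~\ref{lem:stop}]
Let $y\in\XX$ and the velocity field $v$ be smooth, let $\bv=(v,0)$, and let $e\in\RR^d$. With $w_\lambda(t)=\lambda^2te$, we claim that
\begin{align}
S_{\lambda^{-2}}(y+\lambda\bv,w_\lambda)-\lambda\bv\longrightarrow y-(B(v,v),0)+Qe\quad\text{in }\HH^0,\qquad\lambda\to\infty.\label{eq:scaling}
\end{align}
Note that $N(\bv,\bv)=-(B(v,v),0)$. For $\lambda\geq1$ and $t\leq\lambda^{-2}$, set
\[
\bar U=y+\lambda\bv+\lambda^2t\,(N(\bv,\bv)+Qe),\qquad Z=S_t(y+\lambda\bv,w_\lambda)-\bar U.
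\]
Then $Z(0)=0$ and
\[
\partial_tZ+AZ=N(Z,Z)+N(\bar U,Z)+N(Z,\bar U)+\bigl(N(\bar U,\bar U)-\lambda^2N(\bv,\bv)-A\bar U+F\bigr).
\]
Since $\bar U-\lambda\bv$ is bounded in every $\HH^s$, uniformly in $\lambda$, the last term is $O(\lambda)$ in $\HH^0$. By \eqref{eq:N1} and \eqref{eq:N2}, the second and third terms are bounded by $C\lambda\|Z\|_0$ in $\HH^{-1}$. Therefore
\[
\frac d{dt}\|Z\|_0^2\leq C\|Z\|_0^6+C\lambda^2\|Z\|_0^2+C.
\]
A continuity argument gives $\|Z\|_0^2\leq C\lambda^{-2}$ on $[0,\lambda^{-2}]$ for large $\lambda$, and \eqref{eq:scaling} follows.

Let $\mathcal C$ be the set of smooth velocity fields $v$ such that $y\rightsquigarrow_0y+\bv$ for every smooth $y\in\XX$. It is closed under sums, and it contains all smooth $H^1$ limits of its elements. By \eqref{eq:scaling} with $v=0$, it contains $\spn\{g_j\}$. Suppose that $\RR v\subset\mathcal C$, and let $y_\lambda=S_{\lambda^{-2}}(y+\lambda\bv,0)$. Then
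\[
y\rightsquigarrow_0y+\lambda\bv\rightsquigarrow_{\lambda^{-2}}y_\lambda\rightsquigarrow_0y_\lambda-\lambda\bv,
\]
so \eqref{eq:scaling} with $e=0$ shows that $-B(v,v)\in\mathcal C$.

Now let $\mathsf E_k,\mathsf E_l\subset\mathcal C$, and take $v\in\mathsf E_k$ and $v'\in\mathsf E_l$. Since $B(v,v)=B(v',v')=0$, the previous step applied to $v\pm v'$ gives $\mp\tilde B(v,v')\in\mathcal C$. Thus $\mathcal C$ contains the real span of $\tilde B(\mathsf E_k,\mathsf E_l)$. By \eqref{eq:Bkl}, this span contains $\mathsf E_{k+l}$ if $k^\perp\cdot l\neq0$ and $|k|\neq|l|$. By \eqref{eq:H}, the set $\mathcal C$ contains every $\mathsf E_k$, and hence every smooth velocity field. In particular $-u\in\mathcal C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:relax}]
By Theorem~\ref{thm:wp}(i) we have $\|U(t)\|_0\leq C_r$ for $t\leq1$. Testing \eqref{eq:u} with $u$ gives $\frac d{dt}\|u\|_{L^2}^2\leq C(\|\sigma\|_{L^2}^2+\|f\|_{L^2}^2)\leq C_r$. Since $u(0)=0$, the Ladyzhenskaya inequality yields $\|u(t)\|_{L^4}\leq C_rt^{1/4}$. For $\bar\sigma=\sigma-I$, an integration by parts then gives
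\[
\frac12\frac d{dt}\|\bar\sigma\|_{L^2}^2+a_0\|\bar\sigma\|_{H^1}^2\leq2\la\nabla u,\bar\sigma^2+\bar\sigma\ra\leq C\|u\|_{L^4}\bigl(1+\|\bar\sigma\|_{H^1}^2\bigr)\leq C_rt^{1/4}\bigl(1+\|\bar\sigma\|_{H^1}^2\bigr).
\]
If $h_0$ is small, it follows that $\frac d{dt}\|\bar\sigma\|_{L^2}^2+a_0\|\bar\sigma\|_{L^2}^2\leq a_0\eps$ on $[0,h_0]$, which proves the lemma.
\end{proof}

\section{Uniqueness and mixing}\label{sec:mixing}
A \emph{coupled process} is a sequence $(U_n,U_n')_{n\geq0}$ in $\XX\times\XX$, with deterministic initial value, of the form
\[
U_n=S(U_{n-1},W_n),\qquad U_n'=S(U'_{n-1},W_n').
\]
Here the pairs $(W_n,W_n')$ are adapted to a filtration $(\FF_n)$, and conditionally on $\FF_{n-1}$ each of $W_n$ and $W_n'$ has law $\gamma$. Both components are then Markov chains with kernel $P_1$. We set
\[
\rho_n=\|U_n-U_n'\|_0,\qquad\VV_n=V(U_n)+V(U_n'),\qquad\zeta_n=\zeta(U_{n-1},W_n)+\zeta(U'_{n-1},W_n').
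\]
With $\eta_1=\eta_0/2$, Theorem~\ref{thm:moments} and the Cauchy-Schwarz inequality give, for every coupled process,
\begin{align}
\VV_n\leq\theta(\VV_{n-1}+\zeta_n),\qquad\EE\bigl(e^{\eta_1\zeta_n}\,\big|\,\FF_{n-1}\bigr)\leq C.\label{eq:recursion}
\end{align}
Iterating the first bound, and using the Young convolution inequality and the Minkowski inequality, we get
\begin{align}
\sum_{k=1}^n(\VV_{k-1}+\zeta_k)^j\leq C\Bigl(\VV_0^j+\sum_{k=1}^n\zeta_k^j\Bigr)\quad(j=1,3),\qquad\sup_n\EE\VV_n^2\leq C\VV_0^2.\label{eq:sums}
\end{align}
We use the familiar scheme in which waiting periods alternate with attempts to couple; see \cite[Chapter~3]{KS}. The two phases are described by the following lemmas.

\begin{lemma}[\bf Waiting time]\label{lem:wait}
Let $\delta>0$, and let $W_n$ and $W_n'$ be conditionally independent at each step. The first time $T_\delta\geq0$ at which both components lie in $\BB_\delta$ satisfies $\EE e^{cT_\delta}\leq C\VV_0$, with constants depending on $\delta$.
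\end{lemma}

\begin{lemma}[\bf One attempt]\label{lem:attempt}
There exist $\delta_0,c,C>0$ with the following property. From every pair $y,y'\in\BB_{\delta_0}$ one can start a coupled process with a stopping time $\tau\geq1$, whose joint law is Borel in $(y,y')$, such that
\begin{align}
\rho_n\leq e^{-n}\ \text{ for all }n<\tau,\qquad\Prb(\tau<\infty)\leq\frac14,\qquad\Prb(\tau=n)\leq Ce^{-cn^{1/3}}.\label{eq:attempt}
\end{align}
\end{lemma}

Granting these two statements, we can prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Starting from arbitrary $y,y'\in\XX$, we use independent noises until both components lie in $\BB_{\delta_0}$. We then make the attempt of Lemma~\ref{lem:attempt}. If it ends at a finite time $\tau$, we switch back to independent noises, and repeat. This defines a coupled process.

Consider one attempt, with time counted from its start. On $\{\tau<\infty\}$, let $\tau'$ be the length of the following waiting period. We have $(\tau+\tau')^{1/3}\leq\tau^{1/3}+\tau'$. By Lemma~\ref{lem:wait}, \eqref{eq:sums}, and \eqref{eq:attempt}, for small $c_2>0$,
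\[
\EE\Bigl(e^{c_2(\tau+\tau')^{1/3}};\,\tau<\infty\Bigr)\leq C\sum_{n\geq1}e^{c_2n^{1/3}}(\EE\VV_n^2)^{1/2}\,\Prb(\tau=n)^{1/2}\leq C,
\]
uniformly over the starting pairs in $\BB_{\delta_0}\times\BB_{\delta_0}$. Since $\Prb(\tau<\infty)\leq1/4$, the H\"older inequality shows that the left side is at most $1/2$ once $c_2$ is decreased further.

Let $\ell$ be the starting time of the attempt which never ends. It is finite almost surely. We sum over the number $j$ of failed attempts, condition successively at the starting times of the attempts, and use the subadditivity of $t^{1/3}$. This gives
\[
\EE e^{c_2\ell^{1/3}}\leq\EE e^{c_2T_{\delta_0}}\sum_{j\geq0}2^{-j}\leq C\bigl(V(y)+V(y')\bigr).
\]
For $n\geq\ell$ we have $\rho_n\leq e^{-(n-\ell)}$. Hence, if $\|\phi\|_\infty+\Lip(\phi)\leq1$, then
\[
|P_n\phi(y)-P_n\phi(y')|\leq e^{-n/2}+2\Prb(\ell>n/2)\leq C\bigl(V(y)+V(y')\bigr)e^{-cn^{1/3}}.
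\]
Let $\mu$ be any invariant measure. By the proof of Theorem~\ref{thm:existence}, we have $\int V\,d\mu<\infty$. Integrating in $y'$ with respect to $\mu$ gives \eqref{eq:mixing} at integer times. For $t=n+s$ with $s\in[0,1)$, we apply $P_s$ and use $P_sV\leq V+C$, which follows from \eqref{eq:moment:1}. Finally, \eqref{eq:mixing} determines $\int\phi\,d\mu$ for every bounded Lipschitz $\phi$, so $\mu$ is unique.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wait}]
By \eqref{eq:recursion} there is $C_0\geq1$ such that $\EE\VV_m\leq\theta\VV_0+C_0$ for all $m\geq1$. Let $R=2C_0/(1-\theta)$, take $m$ and $p_0$ from Theorem~\ref{thm:irreducible}, and set $R_1=2C_0/p_0^2$. By independence,
\[
\EE\bigl(R_1+\VV_m;\ (U_m,U_m')\notin\BB_\delta\times\BB_\delta\bigr)\leq
\begin{cases}(1-p_0^2/2)R_1+\theta\VV_0,&\VV_0\leq R,\\[2pt] R_1+\frac{1+\theta}2\VV_0,&\VV_0>R.\end{cases}
\]
In both cases the right side is at most $\theta_1(R_1+\VV_0)$, for a fixed $\theta_1<1$. The Markov property gives $\Prb(T_\delta>jm)\leq\theta_1^j(R_1+\VV_0)$, and the lemma follows.
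\end{proof}

It remains to prove Lemma~\ref{lem:attempt}. We begin with a single time step.

\subsection{A contracting step}
The next lemma converts Theorem~\ref{thm:dense} into a coupling. The finite rank compensation in its proof follows \cite{KNS,LL,LLS}. A partition of unity lets us use only constant shifts of the noise.

\begin{lemma}[\bf Local contraction]\label{lem:step}
Let $\KK\subset\XX$ be compact, and let $q\in(0,1)$. There exist $\delta,C_*>0$ such that for $y\in\KK$ and $y'\in\XX$ with $\|y-y'\|_0\leq\delta$ there is a probability measure $\Gamma$ on $\Omega\times\Omega$, Borel in $(y,y')$, whose marginals both equal $\gamma$, and for which the event
\[
\mathcal G=\bigl\{(w,w')\colon\|S(y,w)-S(y',w')\|_0\leq q\|y-y'\|_0\bigr\}
\]
satisfies
\[
\Gamma(\mathcal G)\geq\frac12,\qquad\Gamma\bigl(\mathcal G^c\cap\{w\neq w'\}\bigr)\leq C_*\|y-y'\|_0.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
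Choose a compact set $\Omega'\subset\Omega_1^*$ with $\gamma(\Omega')\geq3/4$, and consider a point of $\KK\times\Omega'$. At this point the operator $D_yS=J_{0,1}$ is compact on $\HH^0$. Indeed, a solution of the linearized equation lies in $\HH^1$ at almost every time, and it stays there by Theorem~\ref{thm:wp}(ii) and \eqref{eq:linear:est} with $s=1$. By the closed graph theorem, $J_{0,1}$ is bounded from $\HH^0$ to $\HH^1$.

We approximate $D_yS$ by an operator of finite rank, and then approximate a basis of its range by means of Theorem~\ref{thm:dense}. This gives a bounded operator $\mathcal R$ from $\HH^0$ to a finite dimensional space of smooth paths such that
\begin{align}
\|D_yS+D_wS\,\mathcal R\|_{\HH^0\to\HH^0}<q.\label{eq:compensation}
\end{align}
Since $S$ is $C^1$, this inequality persists, with the same $\mathcal R$, on a ball around the point. We can thus cover $\KK\times\Omega'$ by finitely many open balls $O_i\subset\HH^0\times\Omega$, with operators $\mathcal R_i$, such that the doubled balls lie in $\OO_1$ and \eqref{eq:compensation} holds on the $i$-th doubled ball with $\mathcal R=\mathcal R_i$.

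For $y\in\KK$ and $\|y'-y\|_0\leq\delta$, let $h_i=\mathcal R_i(y'-y)$. If $\delta$ is small and $(y,w)\in O_i$, then the segment from $(y,w)$ to $(y',w+h_i)$ lies in the doubled ball. The mean value theorem gives
\begin{align}
(y,w)\in O_i\quad\Longrightarrow\quad(w,w+h_i)\in\mathcal G.\label{eq:good}
\end{align}

Take nonnegative Lipschitz functions on $\HH^0\times\Omega$, the $i$-th of which vanishes outside $O_i$, whose sum is at most one everywhere and equals one on $\KK\times\Omega'$. Denote their values at $(y,w)$ by $\chi_i(w)$. Let
\[
\mathcal E_i(w)=\exp\Bigl(-\int_0^1\dot h_i\cdot dw-\frac12\|\dot h_i\|_{L^2}^2\Bigr),\qquad
\gamma_i(dw)=\min\bigl\{\chi_i(w),\ \chi_i(w+h_i)\mathcal E_i(w)\bigr\}\gamma(dw),
\]
where the integral is defined for every $w$ by integration by parts. Let $\gamma_i'$ be the image of $\gamma_i$ under $w\mapsto w+h_i$. Clearly $\gamma_i\leq\chi_i\gamma$. By the Cameron-Martin theorem, this shift maps $\mathcal E_i\gamma$ to $\gamma$, and so $\gamma_i'\leq\chi_i\gamma$ as well. The nonnegative measures
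\[
\varrho=\sum_i(\chi_i\gamma-\gamma_i),\qquad\varrho'=\sum_i(\chi_i\gamma-\gamma_i')
\]
have the same mass $\eps$. Since $\int(\mathcal E_i-1)^2d\gamma=\exp(\|\dot h_i\|_{L^2}^2)-1$, we have
\[
\eps\leq\sum_i\int\Bigl(|\chi_i(w)-\chi_i(w+h_i)|+|1-\mathcal E_i(w)|\Bigr)\gamma(dw)\leq C_*\|y-y'\|_0 .
\]

We define $\Gamma$ as the sum of three measures. The first is the sum of the images of the $\gamma_i$ under $w\mapsto(w,w+h_i)$. The second is the image of $(1-\sum_i\chi_i)\gamma$ under $w\mapsto(w,w)$. The third is $\eps^{-1}\varrho\otimes\varrho'$, and it is omitted if $\eps=0$. Both marginals of $\Gamma$ equal $\gamma$, and the construction is Borel in $(y,y')$. By \eqref{eq:good}, the first measure is carried by $\mathcal G$. Its mass is at least $3/4-\eps\geq1/2$, provided $C_*\delta\leq1/4$. Only the third measure, whose mass is $\eps$, can charge $\mathcal G^c\cap\{w\neq w'\}$.
\end{proof}

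\subsection{Bounds for one attempt}
We will choose $q$ so small that the contracting steps outweigh the growth allowed by Lemma~\ref{lem:difference}. The next estimate controls this growth.

\begin{lemma}[\bf Sums of cubes]\label{lem:cubes}
There exist $C_2,c,C>0$ such that for every coupled process and every $n\geq1$,
\[
\Prb\Bigl(\sum_{k=1}^n\zeta_k^3>C_2n\Bigr)\leq Ce^{-cn^{1/3}}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cubes}]
Let $\bar\zeta_k=\zeta_k\wedge n^{1/3}$ and $\lambda=\eta_1n^{-2/3}/2$, so that $\lambda\bar\zeta_k^3\leq\eta_1\zeta_k/2$. From $e^s\leq1+se^s$ and \eqref{eq:recursion} we get
\[
\EE\bigl(e^{\lambda\bar\zeta_k^3}\,\big|\,\FF_{k-1}\bigr)\leq1+\lambda\,\EE\bigl(\zeta_k^3e^{\eta_1\zeta_k/2}\,\big|\,\FF_{k-1}\bigr)\leq e^{C'\lambda},
\]
with $C'$ independent of $n$ and $k$. For $C_2=C'+1$, the Chebyshev inequality gives $\Prb(\sum_{k\leq n}\bar\zeta_k^3>C_2n)\leq e^{-\lambda n}=e^{-\eta_1n^{1/3}/2}$. The probability that $\bar\zeta_k\neq\zeta_k$ for some $k\leq n$ is at most $Cne^{-\eta_1n^{1/3}}$.
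\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:attempt}]
We first fix the constants, in the order $R$, $\KK$, $q$, $\delta$, $\delta_0$. For any coupled process started in $\BB_1\times\BB_1$, the value $\VV_0$ is bounded by a fixed constant. By \eqref{eq:recursion}, \eqref{eq:sums}, and the exponential Chebyshev inequality, there exist $R$ and $C_3$ such that for all these processes and all $n\geq1$,
\begin{align}
\Prb\Bigl(\sum_{k=0}^{n-1}\VV_k>\frac{Rn}2\Bigr)\leq e^{-n},\qquad C_1\sum_{k=1}^n(\VV_{k-1}+\zeta_k)^3\leq C_3\Bigl(1+\sum_{k=1}^n\zeta_k^3\Bigr).\label{eq:R}
\end{align}
Let $\KK$ be the compact set which Lemma~\ref{lem:compact} assigns to this $R$. Put
\[
b_0=20(1+C_3+C_2C_3),\qquad q=e^{-b_0},
\]
and take $\delta$ and $C_*$ from Lemma~\ref{lem:step}. Finally, let $\delta_0=e^{-2r}/2$, where $r\geq1$ satisfies $e^{-r}\leq\min\{\delta,1/C_*\}$ and will be chosen large. The constants below do not depend on $r$.

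Start from $y,y'\in\BB_{\delta_0}$. If $U_{k-1}\in\KK$ and $\rho_{k-1}\leq\delta$, we draw $(W_k,W_k')$ from the measure $\Gamma$ of Lemma~\ref{lem:step}. Otherwise we take $W_k=W_k'$. We call step $k$ \emph{contracting} if $\rho_k\leq q\rho_{k-1}$, and \emph{defective} if it is not contracting and $W_k\neq W_k'$. Let $\mathcal N_n$ be the number of contracting steps among the first $n$, and define
\[
\tau=\inf\bigl\{k\geq1\colon\text{step $k$ is defective, or }\rho_k>e^{-r-k}\bigr\}.
\]
The first property in \eqref{eq:attempt} holds by definition. On $\{\tau\geq n\}$ we have $\rho_{k-1}\leq e^{-r-k+1}\leq\delta$ for $1\leq k\leq n$. By Lemma~\ref{lem:step},
\begin{align}
\Prb(\tau=n,\text{ step $n$ is defective})\leq C_*e^{-r-n+1}.\label{eq:defective}
\end{align}

Next we show that contracting steps are frequent:
\begin{align}
\Prb\bigl(\tau\geq n,\ \mathcal N_n<n/20\bigr)\leq Ce^{-cn}.\label{eq:frequent}
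\end{align}
We may assume $n\geq20$. Outside the event in \eqref{eq:R}, at least $n/2$ of the states $U_0,\dots,U_{n-1}$ lie in $\XX_R$. Whenever $U_{k-1}\in\XX_R$, the conditional probability that $U_k\in\KK$ is at least $1/2$. The Azuma-Hoeffding inequality shows that a sum of $n$ adapted indicators falls short of the sum of their conditional expectations by more than $n/40$ with probability at most $e^{-cn}$. Outside a further event of this size, at least $n/5$ of the states $U_1,\dots,U_n$ thus lie in $\KK$, and so do at least $n/5-1$ of the states $U_0,\dots,U_{n-1}$. Whenever $U_{k-1}\in\KK$ and $\tau\geq k$, step $k$ is contracting with conditional probability at least $1/2$. By a second application of the Azuma-Hoeffding inequality, on $\{\tau\geq n\}$ and outside an event of total probability $Ce^{-cn}$, we have
\[
\mathcal N_n\geq\frac12\Bigl(\frac n5-1\Bigr)-\frac n{40}\geq\frac n{20}.
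\]
This proves \eqref{eq:frequent}.

Suppose now that $\tau=n$ and that step $n$ is not defective. Then each of the first $n$ steps either is contracting or has $W_k=W_k'$. In the second case, Lemma~\ref{lem:difference} gives $\rho_k\leq\exp(C_1(\VV_{k-1}+\zeta_k)^3)\rho_{k-1}$. Since $\rho_0\leq e^{-2r}$ and $\rho_n>e^{-r-n}$, the second bound in \eqref{eq:R} yields
\begin{align}
C_3\Bigl(1+\sum_{k=1}^n\zeta_k^3\Bigr)>r-n+b_0\,\mathcal N_n.\label{eq:failure}
\end{align}
If in addition $\mathcal N_n\geq n/20$, then the choice of $b_0$ forces $\sum_{k\leq n}\zeta_k^3>C_2n$. Combining Lemma~\ref{lem:cubes} with \eqref{eq:defective} and \eqref{eq:frequent}, we obtain
\[
\Prb(\tau=n)\leq Ce^{-cn^{1/3}},
\]
uniformly in $r$ and in $y,y'\in\BB_{\delta_0}$. This is the third property in \eqref{eq:attempt}.

For fixed $n$ and $r>n$, the bounds \eqref{eq:defective} and \eqref{eq:failure} and the Markov inequality also give
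\[
\Prb(\tau=n)\leq C_*e^{-r}+\frac{Cn}{r-n}.
\]
The right side tends to zero as $r\to\infty$. By dominated convergence in the sum over $n$, we conclude that $\sup_{y,y'\in\BB_{\delta_0}}\Prb(\tau<\infty)\to0$ as $r\to\infty$. We fix $r$ so that this supremum is at most $1/4$, and the proof is complete.
\end{proof}

\end{document}
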